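# The K-theory of truncated polynomial algebras in several variables, for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect $\mathbb F_p$-algebra. We determine all syntomic cohomology groups and all relative K-groups of $k[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n})$, with no restriction on $p$, $n$ or the exponents. As an application we compute all K-groups of the group algebra of any finite abelian group over a finite field.

## 1. Introduction

Throughout, $k$ is a perfect $\mathbb F_p$-algebra, $W=W(k)$ has Frobenius $\sigma$, $W_\ell(k)=W/p^\ell$, and $v$ is the $p$-adic valuation. Put
$$R=k[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n}),\qquad \mathfrak m=(x_1,\dots,x_n).$$
Let $\widetilde{\mathbb Z}_p(i)(R)$ be the fiber of the map $\mathbb Z_p(i)(R)\to\mathbb Z_p(i)(k)$ of syntomic complexes.

### Previous results

For $n=1$, Hesselholt and Madsen [HM2] proved that $K_{2i-1}(R,\mathfrak m)\cong\mathbb W_{ei}(k)/V_e\mathbb W_i(k)$ and that the even groups vanish. Speirs [Sp] gave a second proof. Sulyma [Su1], extending an example of Mathew [Ma], proved
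$$\widetilde{\mathbb Z}_p(i)(k[x]/x^e)\simeq \big(\mathbb W_{ei}(k)/V_e\mathbb W_i(k)\big)[-1].$$
There are versions for perfectoid and other bases [Ri, Su1, Su2] and for motivic cohomology [Bo]. Darrell and Riggenbach [DR] treat certain quasiregular semiperfect bases. These results concern one truncated variable.

For $n\ge2$, to my knowledge, the groups were known in all degrees in two cases.

* **No $e_j$ is divisible by $p$**, and $k$ is a perfect field. This is due to Angeltveit, Gerhardt, Hill and Lindenstrauss [AGHL, Theorem 1.3]. For general exponents they construct a spectral sequence but do not evaluate it.
* **Every $e_j$ equals $p$**, and $k$ is a finite field. This is a 2026 theorem of Moselle [Mo], and amounts to the case of elementary abelian group algebras.

Degrees at most $2$ are accessible through units and symbols; see [vdKS], and the work of Magurn and of Gao and Tang on $K_2$ of abelian group algebras. I claim no novelty in those degrees.

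### New results

Let $\mathcal P=\mathbb N^n\setminus p\mathbb N^n$, where $0\in\mathbb N$. For $m\in\mathcal P$ make the following definitions.

* $J=\{j: m_j>0\}$, and $j_0$ is the least $j$ with $p\nmid m_j$.
* For $j\in J$, put $b_j=v(e_j)$ if the prime-to-$p$ part of $e_j$ divides $m_j$, and $b_j=\infty$ otherwise. Put $b=\min_{j\in J}b_j$.
* For $S\subseteq J$ and $r,i\ge0$, put
$$w_r(S)=\sum_{j\in S}\Big\lceil \frac{p^rm_j}{e_j}\Big\rceil+\sum_{j\in J\setminus S}\Big\lfloor \frac{p^rm_j}{e_j}\Big\rfloor,\qquad s_i(S)=\#\{r\ge0: w_r(S)\le i\}.$$

Finally, set $\ell(i,m,S)=\min(b,s_i(S))$.

**Theorem A.** For all $i\ge0$ and all $q$,
$$H^q\big(\widetilde{\mathbb Z}_p(i)(R)\big)\cong\bigoplus_{m\in\mathcal P}\ \bigoplus_{\substack{j_0\in S\subseteq J\\ |S|=q}}W_{\ell(i,m,S)}(k).$$

**Theorem B.** For all $N$,
$$K_N(R,\mathfrak m)\cong\bigoplus_{m\in\mathcal P}\ \bigoplus_{\substack{j_0\in S\subseteq J,\ i\ge 0\\ 2i-|S|=N}}W_{\ell(i,m,S)}(k)\ \cong\ \bigoplus_{i\ge0}H^{2i-N}\big(\widetilde{\mathbb Z}_p(i)(R)\big).$$

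The sums are finite, since $s_i(S)=0$ unless $w_0(S)\le i$. The isomorphisms are of abelian groups, and are not claimed to be natural in $R$. For $n=1$, Theorem A is Sulyma's theorem in its $p$-typical form.

**Corollary C.** Let $G$ be a finite abelian $p$-group, written additively, and let $\rho_a=\dim_{\mathbb F_p}p^{a-1}G/p^aG$. Then $K_N(k[G])$ is the direct sum of $K_N(k)$ and finitely many groups $W_\ell(k)$. For $a\geq1$, the number $\nu_a(N)$ of these summands with $\ell\ge a$ is given by
$$\sum_N\nu_a(N)z^N=\big(|p^{a-1}G|-|p^aG|\big)\,\frac{z}{(1-z^2)^2(1-z)^{\rho_a-1}}.$$

For elementary abelian $G$ this is Moselle's series. Two new examples, valid for all $i\ge1$, are
$$K_{2i-1}(\mathbb F_2[C_2\times C_4])\cong(\mathbb Z/4)^i\oplus(\mathbb Z/2)^{3i^2+2i},\qquad K_{2i}(\mathbb F_2[C_2\times C_4])\cong(\mathbb Z/2)^{3i(i+1)},$$
$$K_{2i-1}(\mathbb F_2[C_4\times C_4])\cong K_{2i}(\mathbb F_2[C_4\times C_4])\cong\big((\mathbb Z/4)^3\oplus(\mathbb Z/2)^9\big)^{i(i+1)/2}.$$

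If $H$ is finite abelian of order prime to $p$, then $k[H]$ is again perfect. So Corollary C also applies to $k[H\times G]=k[H][G]$. Together with Quillen's computation for finite fields, it gives the K-groups of every finite abelian group algebra over a finite field. Section 6 also extends Theorem B to polynomial rings over $R$.

### Method

Both computations split over the rays $m,pm,p^2m,\dots$ of multidegrees. Each multidegree contributes a Koszul complex in which one element divides all the others. When $p$ divides some exponents, the variable providing that element can change at the multidegree $p^bm$. We split the complex up to that point, and then use cancellation of finite $\mathbb Z/p^b$-modules to show that the rest of the ray does not change the isomorphism type of the answer.

The floor and ceiling basis in §3 is Sulyma's. The weightwise use of the Nikolaus–Scholze formula in §4 follows Speirs. The "chains" used there are modeled on the $F$-gauges of Fontaine–Jannsen and Bhatt–Lurie. The proofs of Theorems A and B are independent of each other.

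## 2. Numerical preliminaries

Fix $m\in\mathcal P$. If $b<\infty$, choose $j_1\in J$ with $b_{j_1}=b$; it may equal $j_0$. For $j\in J$ put
$$\tau_j(r)=\lceil p^rm_j/e_j\rceil-\lfloor p^rm_j/e_j\rfloor\in\{0,1\},\qquad c_j(r)=\min(r+v(m_j),b_j).$$
We have $\tau_j(r)=0$ exactly when $e_j\mid p^rm_j$, that is, when $r+v(m_j)\ge b_j$. The following facts are immediate. We abbreviate $S\cup\{j\}$ to $S\cup j$.

* **(N1)** $c_j(r)=v(p^rm_j)$ if $\tau_j(r)=1$, and $c_j(r)=v(e_j)$ if $\tau_j(r)=0$. Also $c_j(r+1)=c_j(r)+\tau_j(r)$.
* **(N2)** $c_j(r)\ge\min(r,b)$. Moreover $c_{j_0}(r)=r$ for $r\le b$, and $\tau_{j_0}(r)=1$ for $r<b$.
* **(N3)** If $b<\infty$, then $c_{j_1}(r)\le b$ for all $r$. For $r\ge b$ we have $c_{j_1}(r)=b$ and $\tau_{j_1}(r)=0$.
* **(N4)** $w_r(S\cup j)=w_r(S)+\tau_j(r)$ for $j\notin S$. The sequence $w_r(S)$ is nondecreasing in $r$ and tends to $\infty$.

## 3. Proof of Theorem A

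We use the following standard model; see [Ma, Theorem 7.16, Example 8.11, Construction 10.2] and the summary in [Su1, §2.1]. Let $\Omega$ be the de Rham complex of the divided power envelope of $(x_1^{e_1},\dots,x_n^{e_n})\subset W[x_1,\dots,x_n]$, relative to $W$. Let $\mathcal N^{\ge*}\Omega$ be the product of its Hodge filtration with the $p$-adic filtration. Let $\varphi$ be the $\sigma$-semilinear map with $\varphi(x_j)=x_j^p$. Then $\mathbb Z_p(i)(R)$ is the $p$-completed fiber of
$$\mathrm{can}-\varphi/p^i:\mathcal N^{\ge i}\Omega\to\Omega .$$

The complex $\Omega$ is $\mathbb N^n$-graded, and $\varphi$ multiplies degrees by $p$. Hence $\widetilde{\mathbb Z}_p(i)(R)$ is the $p$-completed sum of complexes $Z_m$ for $m\in\mathcal P$, where $Z_m$ is the completed contribution of the degrees $p^rm$. Fix $m$ and $i$.

### Step 1. Bases

Let $P_r$ and $\mathcal N_r$ be the parts of $\Omega$ and $\mathcal N^{\ge i}\Omega$ of degree $d=p^rm$. The complex $\Omega$ is the tensor product of the one-variable complexes. So $P_r$ has the $W$-basis
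$$\omega_{r,S}=\prod_{j\in J\setminus S}\frac{x_j^{d_j}}{\lfloor d_j/e_j\rfloor!}\ \bigwedge_{j\in S}\frac{x_j^{d_j}\,\mathrm{dlog}\,x_j}{(\lceil d_j/e_j\rceil-1)!},\qquad S\subseteq J.$$
The element $\omega_{r,S}$ has cohomological degree $|S|$ and Hodge degree $w_r(S)$. Thus $\mathcal N_r$ has the basis $p^{\max(i-w_r(S),0)}\omega_{r,S}$.

Write $\doteq$ for equality up to a factor in $\mathbb Z_p^\times$ in each term. Then
$$\partial\omega_{r,S}\doteq\sum_{j\in J\setminus S}p^{c_j(r)}\omega_{r,S\cup j},\qquad \varphi(\omega_{r,S})\doteq p^{w_r(S)}\omega_{r+1,S}.\tag{1}$$
For the first formula, the coefficient is $\pm d_j$ if $e_j\nmid d_j$ and $\pm e_j$ otherwise; now use (N1). The second follows from Legendre's formula, which gives, for rational $y>0$,
$$v(\lfloor py\rfloor!)-v(\lfloor y\rfloor!)=\lfloor y\rfloor,\qquad v((\lceil py\rceil-1)!)-v((\lceil y\rceil-1)!)=\lceil y\rceil-1 .$$

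Identify all the complexes $P_r[1/p]$ with $P_0[1/p]$ by means of the bijective chain maps $\varphi/p^i$. The complex $P_0[1/p]$ has the basis $\theta_S=x^m\bigwedge_{j\in S}m_j\,\mathrm{dlog}\,x_j$, with
$$\partial\theta_S=\sum_{j\in J\setminus S}\pm\theta_{S\cup j}.$$
Under this identification $P_r=\bigoplus_Sp^{\alpha_r(S)}W\theta_S$ for certain integers $\alpha_r(S)$. By (1),
$$\alpha_{r+1}(S)-\alpha_r(S)=i-w_r(S),\qquad \alpha_r(S)-\alpha_r(S\cup j)=c_j(r)\quad(j\notin S).\tag{2}$$
In particular $\mathcal N_r=P_r\cap P_{r+1}$.

### Step 2. $Z_m\simeq\bigcap_rP_r$

The complex $P_0$ is acyclic, since it is a Koszul complex and $c_{j_0}(0)=0$. Therefore $Z_m$ is the fiber of
$$\widehat{\bigoplus_{r\ge0}}\,\mathcal N_r\to\widehat{\bigoplus_{r\ge1}}\,P_r,\qquad (y_r)\mapsto(y_r-y_{r-1})_{r\ge1}.$$

This map is surjective in each cohomological degree. To see this, restrict to the $\theta_S$-components and put $s=s_i(S)$. In these components $\mathcal N_r=P_{r+1}$ for $r<s$, and $\mathcal N_r=P_r\subseteq p\mathcal N_{r+1}$ for $r\ge s$. Given $(z_r)$ in the target, set
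$$y_s=0,\qquad y_r=y_{r-1}+z_r\ \ (r>s),\qquad y_{r-1}=y_r-z_r\ \ (1\le r\le s).$$
Then $y_r\in\mathcal N_r$. The inclusions $\mathcal N_r\subseteq p\mathcal N_{r+1}$ for $r\geq s$ show that $(y_r)$ lies in the completed sum.

The same inclusions show that every constant sequence with value in $\bigcap_rP_r$ lies in the completed sum. These sequences form the kernel. Hence
$$Z_m\simeq W\otimes_{\mathbb Z_p}C,\qquad C=\bigoplus_Sp^{\alpha(S)}\mathbb Z_p\theta_S,\qquad \alpha(S)=\max_{r\ge0}\alpha_r(S).$$

### Step 3. Truncation

Define a second complex
$$C'=\bigoplus_Sp^{\alpha'(S)}\mathbb Z_p\theta_S,\qquad \alpha'(S)=\max_{0\le r\le b}\alpha_r(S).$$
If $b=\infty$, then $C'=C$.

Let $j\notin S$ and $s=s_i(S\cup j)$. By (N4), both $w_r(S)$ and $w_r(S\cup j)$ are $\le i$ for $r<s$, and both are $\ge i$ for $r\ge s$. So the sequences $\alpha_r(S)$ and $\alpha_r(S\cup j)$ are both nondecreasing up to $r=s$ and nonincreasing afterwards. By (2),
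$$\alpha(S)-\alpha(S\cup j)=c_j(s),\qquad \alpha'(S)-\alpha'(S\cup j)=c_j(\min(b,s)).\tag{3}$$
These two exponents agree if $s\le b$. If $s>b$, both are at least $b$, by (N2). So for $b<\infty$ the matrices of the two differentials are congruent modulo $p^b$, and
$$C/p^b\cong C'/p^b.\tag{4}$$

### Step 4. The cohomology of $C'$

Let $\kappa_S=p^{\alpha'(S)}\theta_S$, and let $U\subseteq J\setminus j_0$. For $r\le b$ we have $c_j(r)\ge c_{j_0}(r)$ by (N2). By (2), $\alpha'(U\cup j)\le\alpha'(U\cup j_0)$ for every $j\in J\setminus U$. Thus in $\partial\kappa_U$ the coefficient of $\kappa_{U\cup j_0}$ divides all the other coefficients. By (3) and (N2),
$$\partial\kappa_U=p^{\ell(i,m,U\cup j_0)}\eta_U,\qquad \eta_U\in\pm\kappa_{U\cup j_0}+\sum_{U'\not\ni j_0}\mathbb Z_p\kappa_{U'}.$$
The elements $\kappa_U$ and $\eta_U$ form a basis of $C'$. Also $\partial\eta_U=0$, because $C'$ is torsion-free. Therefore
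$$H^q(C')\cong\bigoplus_{j_0\in S,\ |S|=q}\mathbb Z/p^{\ell(i,m,S)}.\tag{5}$$

### Step 5. Cancellation

Suppose $b<\infty$. Let $h$ be the usual contraction of $C[1/p]$ along $j_1$: for $j_1\notin S$, it sends $\theta_{S\cup j_1}$ to $\pm\theta_S$ and $\theta_S$ to $0$. By (3) and (N3), $p^bh$ preserves $C$. So $p^b$ kills $H^*(C)$. By (5) it also kills $H^*(C')$.

A bounded complex of finite free $\mathbb Z_p$-modules is quasi-isomorphic to the sum of its shifted cohomology groups. Hence (4) gives
$$H^q(C)\oplus H^{q+1}(C)\cong H^q(C/p^b)\cong H^q(C'/p^b)\cong H^q(C')\oplus H^{q+1}(C').$$
Descending induction on $q$ and cancellation of finite abelian groups give $H^q(C)\cong H^q(C')$.

Since $W$ is flat over $\mathbb Z_p$, in all cases $H^q(Z_m)$ is (5) tensored with $W$. Only finitely many $Z_m$ are nonzero, so the completion of their sum has no effect. This proves Theorem A. ∎

## 4. From K-theory to chains

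Theorem A alone leaves differentials and extension problems in the motivic spectral sequence. We therefore prove Theorem B directly with spectra.

### Cited results

Let $\mathbb T$ be the circle group. Put $T=\mathrm{THH}(\mathbb F_p)$, $E=T^{h\mathbb T}$ and $E'=T^{t\mathbb T}$.

**(F1)** [DGM; NS]. The trace $K(R,\mathfrak m)\to \mathrm{TC}(R,\mathfrak m)$ is an equivalence, as for any nilpotent ideal. For $\mathbb F_p$-algebras, $\mathrm{TC}$ is the fiber of $\mathrm{can}-\varphi:\mathrm{THH}^{h\mathbb T}\to\mathrm{THH}^{t\mathbb T}$.

**(F2)** [NS, §IV.4]. The ring $T$ is a $\mathbb T$-equivariant $\mathbb E_\infty$-algebra over $\mathbb Z$ with trivial action. We have
$$E_*=\mathbb Z_p[u,t]/(ut-p),\qquad |u|=2,\quad |t|=-2,$$
where $t$ is the image of the generator of $H^2(B\mathbb T;\mathbb Z)$. The maps $\mathrm{can}$ and $\varphi$ induce equivalences $E[1/t]\simeq E'$ and $E[1/u]\simeq E'$, which we treat as identifications. The Frobenius $T\to T^{tC_p}$ is a connective cover.

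**(F3)** [BMS, §6]. We have $\mathrm{TC}^-_*(k)=W\otimes_{\mathbb Z_p}E_*$ and $\mathrm{TP}_*(k)=W\otimes_{\mathbb Z_p}E'_*$. The Frobenius acts on $W$ by $\sigma$.

**(F4)** [HM1; HM2, Theorem B; see also Sp]. Let $B_e=\bigvee_{d\ge0}B_e[d]$ be the cyclic bar construction of the pointed monoid $\{0,1,x,\dots,x^{e-1}\}$. As cyclotomic spectra,
$$\mathrm{THH}(R)\simeq\mathrm{THH}(k)\otimes B_{e_1}\otimes\dots\otimes B_{e_n}.$$
Each $B_e[d]$ is a finite $C_p$-complex, and $B_e[0]=S^0$. The Frobenius of $B_e$ comes from homeomorphisms $B_e[d]\cong B_e[pd]^{C_p}$. For $d\ge1$ there is a complex representation $\lambda$ of dimension $\lceil d/e\rceil-1$ such that
$$B_e[d]\simeq\begin{cases}S^\lambda\wedge(\mathbb T/C_d)_+& e\nmid d,\\ S^\lambda\wedge\mathrm{cofib}\big((\mathbb T/C_{d/e})_+\xrightarrow{\mathrm{pr}}(\mathbb T/C_d)_+\big)& e\mid d.\end{cases}$$

### One variable

Call a $\mathbb T$-equivariant $T$-module *small* if it lies in the thick subcategory generated by $T$. On small modules, $X\mapsto X^{h\mathbb T}$ is a symmetric monoidal functor to perfect $E$-modules, and $X^{t\mathbb T}=X^{h\mathbb T}[1/t]$. Both constructions commute with base change from $T$ to $\mathrm{THH}(k)$. Each of these assertions reduces to the case $X=T$.

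**Lemma 1.** For $d\ge1$ the module $T\otimes B_e[d]$ is small. Put $M[d]=(T\otimes B_e[d])^{h\mathbb T}$. Then
$$M[d]\simeq\begin{cases}\Sigma^{2\lfloor d/e\rfloor}\,\mathrm{fib}(E\xrightarrow{d\cdot t}\Sigma^2E)&e\nmid d,\\ \Sigma^{2d/e}\,\mathrm{fib}(E\xrightarrow{e}E)&e\mid d.\end{cases}$$
The Frobenius induces an equivalence of $E'$-modules $M[d][1/u]\simeq M[pd][1/t]$.

*Proof.* Since $T$ is an equivariant $\mathbb Z$-algebra, there are Thom equivalences $T\otimes S^\lambda\simeq\Sigma^{2\dim\lambda}T$. The Euler class of the character $\mathbb C(d)$ is $d\cdot t$. The cofiber sequence $(\mathbb T/C_d)_+\to S^0\to S^{\mathbb C(d)}$ gives smallness and the first case.

If $e\mid d$, the octahedral axiom identifies $\mathrm{cofib}(\mathrm{pr})$ stably with the fiber of a map $S^{\mathbb C(d/e)}\to S^{\mathbb C(d)}$ under $S^0$. This map induces multiplication by some $g\in E_0=\mathbb Z_p$ with $g\cdot(d/e)t=d\cdot t$. So $g=e$, which gives the second case.

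The Frobenius factors as
$$T\otimes B_e[d]\to T^{tC_p}\otimes B_e[pd]^{C_p}\to(T\otimes B_e[pd])^{tC_p}.$$
The second map is an equivalence, since $B_e[pd]$ is built from its finite fixed subcomplex by attaching finitely many free cells. The first map has bounded above fiber by (F2). Homotopy fixed points preserve this property, so $M[d]\to M[pd][1/t]$ is an isomorphism on homotopy groups in large degrees. Inverting $u$ finishes the proof. ∎

For a nonzero homogeneous $g\in E_*$, let $E/g$ be the cofiber of $g:\Sigma^{|g|}E\to E$. Since $E_*$ is a domain, $\pi_*(E/g)=E_*/g$ is concentrated in even degrees. So an endomorphism of $E/g$ is determined up to homotopy by its value on $1$. The same holds for $E'/g$. In particular:

> $(*)$ Every multiple of $g$ acts null-homotopically on $E/g$. Every automorphism of $E'$ or $E'/p^c$ is homotopic to multiplication by an element of $\mathbb Z_p^\times$.

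### Chains

Fix an integer $L\ge1$. A *chain of length $L$* consists of perfect $E$-modules $Y_0,\dots,Y_{L-1}$ together with equivalences of $E'$-modules
$$Y_{r-1}[1/u]\simeq Y_r[1/t]\qquad(1\le r<L).$$
Chains form a stable symmetric monoidal $\infty$-category, namely an iterated fiber product of copies of $\mathrm{Perf}(E)$ over $\mathrm{Perf}(E')$. A map of chains consists of maps of the terms and one homotopy for each gluing equivalence.

Write $\mathrm{can}:Y_r\to Y_r[1/t]$ and $\varphi:Y_{r-1}\to Y_r[1/t]$ for the evident maps. The mapping spectrum from the unit $\mathbf 1$ to $Y$ is
$$\Gamma(Y)=\mathrm{fib}\Big(\prod_{0\le r<L}Y_r\xrightarrow{\ \mathrm{can}-\varphi\ }\prod_{1\le r<L}Y_r[1/t]\Big).$$
Let $\delta_L(Y)$ be the map induced by $\mathrm{can}-\varphi$ on homotopy groups. It sends $(y_r)$ to $(\mathrm{can}\,y_r-\varphi y_{r-1})_{r\geq 1}$.

Suppose each $Y_r$ is a shift of $E$ or of some $E/p^ct^\tau$. Then **the terms determine the chain up to equivalence**. Indeed, by $(*)$ two choices of gluing differ by scalars in $\mathbb Z_p^\times$, and these are removed by rescaling $Y_1,Y_2,\dots$ in turn.

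In particular, since $E'$ is $2$-periodic, each sequence of integers $w=(w_r)$ gives a chain $\mathcal O(w)$ with terms $\Sigma^{2w_r}E$. We have $\mathcal O(w)\otimes\mathcal O(w')\simeq\mathcal O(w+w')$, so these chains are invertible.

Now fix $m\in\mathcal P$. For $j\in J$ put
$$f_{j,r}=p^{c_j(r)}t^{\tau_j(r)}\in E_* .$$
By (N1) and the relation $ut=p$, both $f_{j,r}[1/u]$ and $f_{j,r+1}[1/t]$ are $p^{c_j(r+1)}$ times a unit of $E'_*$. So, for a suitable gluing of the target, the $f_{j,r}$ are the components of a map of chains $f_j:\mathbf 1\to\mathcal O(\tau_j)$. Put
$$F_j=\mathrm{fib}(f_j),\qquad\text{so that}\qquad (F_j)_r\simeq\Sigma^{2\tau_j(r)-1}E/f_{j,r}.$$

From now on, $Y$ is the chain with terms
$$Y_r=\Big(T\otimes\bigotimes_{j\in J}B_{e_j}[p^rm_j]\Big)^{h\mathbb T},$$
glued by the Frobenius. The Frobenius of a tensor product is the product of the Frobenius maps. So by smallness $Y$ is the tensor product of the one-variable chains of Lemma 1. These are determined by their terms. Hence Lemma 1 and (N1) give
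$$Y\simeq\mathcal O(w(\emptyset))\otimes\bigotimes_{j\in J}F_j,\tag{6}$$
where $w(S)$ denotes the sequence $(w_r(S))_r$.

**Proposition 2.** For every $L\geq1$, the map $\delta_L(Y)$ is surjective. Its kernel in degree $N$ is isomorphic to
$$\bigoplus_{\substack{j_0\in S\subseteq J,\ i\geq 0\\ 2i-|S|=N}}\mathbb Z/p^{\min(L,\,b,\,s_i(S))}.$$

*Proof of Theorem B, assuming Proposition 2.* The connectivity of the multidegree $d$ part of $\mathrm{THH}(R)$ tends to infinity with $d$. So the sum over $d$ is also a product, and it commutes with homotopy orbits, homotopy fixed points and the Tate construction. By (F1) and (F4),
$$K(R,\mathfrak m)\simeq\prod_{m\in\mathcal P}\mathrm{TC}(m),$$
where $\mathrm{TC}(m)$ is the fiber of $\mathrm{can}-\varphi$ on the multidegrees $p^rm$. By (F3) and flatness of $W$, this map is given on $\pi_N$ by
$$1\otimes\mathrm{can}-\sigma\otimes\varphi:\ \prod_{r\ge0}W\otimes\pi_NY_r\to\prod_{r\ge0}W\otimes\pi_NY_r[1/t].\tag{7}$$

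We simplify (7) in three ways.

* Applying $\sigma^{-r}$ to the $r$-th factors removes $\sigma$.
* We have $Y_0[1/t]=0$, because $f_{j_0,0}$ is $1$ or $t$.
* By (6), $Y_r$ is a finite extension of the modules $\Sigma^{2w_r(S)-|S|}E$. The map $E\to E[1/t]$ has connective fiber, and $w_r(S)\to\infty$. So there is an $L$ such that $\mathrm{can}$ is bijective on $\pi_NY_r$ for all $r\ge L$.

By the last point, the equations with index $r\geq L$ can be solved uniquely and recursively. Thus the kernel and cokernel of (7) are those of $W\otimes\delta_L(Y)$ in degree $N$, for all large $L$. Proposition 2 now gives the first isomorphism of Theorem B. The second follows by comparison with Theorem A. ∎

## 5. Proof of Proposition 2

If $b=0$, then $F_{j_1}=0$ by (N3), and there is nothing to prove. Assume $b\ge1$. Put
$$g_r=\begin{cases}f_{j_0,r}=p^rt&r<b,\\ f_{j_1,r}=p^b&r\ge b.\end{cases}$$
Then
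$$g_r\text{ divides }f_{j,r}\text{ in }E_*\text{ for every }j\in J.\tag{8}$$
If $r\ge b$ or $\tau_j(r)=1$, this follows from (N2). Otherwise $c_j(r)=b_j\ge b\ge r+1$, and we use $p^{r+1}=u\cdot p^rt$.

**Lemma 3.** Let $Z$ be a chain, and fix a parity. Suppose that the part of $\pi_*Z_r$ of that parity is a cyclic $E_*$-module generated in degree $n_r$. Let $N$ have that parity.

1. The map $\mathrm{can}$ is surjective on $\pi_NZ_r$ if $N\le n_r$. The map $\varphi$ is surjective on $\pi_NZ_r$ if $N\ge n_r$.
2. If $(n_r)$ is nondecreasing, or if $N\le n_r$ for all $r$, then $\delta_L(Z)$ is surjective in degree $N$.

*Proof.* The map $E_*\to E_*[1/t]$ is onto in degrees $\le0$, and $E_*\to E_*[1/u]$ is onto in degrees $\ge0$. This gives (1).

For (2), let $s$ be the least index with $n_s\ge N$, or $s=L-1$ if there is none. Put $y_s=0$. Solve for $y_{s+1},y_{s+2},\dots$ using surjectivity of $\mathrm{can}$. Solve for $y_{s-1},\dots,y_0$ using surjectivity of $\varphi$. ∎

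### Step 1. The case $L\le b$

*Claim: for each $j\in J$, the map of chains $f_j\otimes F_{j_0}$ is null.*

Let $\Lambda=\mathcal O(\tau_{j_0})$. Its terms are all $\Sigma^2E$, since $L\le b$. Let
$$D=\mathrm{cofib}(\Lambda^{-1}\xrightarrow{f_{j_0}}\mathbf 1)\simeq\Sigma\Lambda^{-1}\otimes F_{j_0},\qquad D'=\mathcal O(\tau_j)\otimes D .$$
Then $D_r=E/g_r$. It suffices to show that $f_j\otimes D:D\to D'$ is null. There is an exact sequence
$$\pi_1\Gamma(\Lambda\otimes D')\to[D,D']\to\pi_0\Gamma(D').$$

The terms of $D'$ have even homotopy, so $\pi_0\Gamma(D')$ injects into $\prod_r\pi_0D'_r$. The image of $f_j\otimes D$ there is $(f_{j,r}\bmod g_r)_r$, which is zero by (8).

Again by evenness, $\pi_1\Gamma(\Lambda\otimes D')$ is the cokernel of $\delta_L(\Lambda\otimes D')$ in degree $2$. The homotopy of the $r$-th term of $\Lambda\otimes D'$ is cyclic, generated in degree $2+2\tau_j(r)\ge2$. So this cokernel vanishes by Lemma 3. This proves the claim.

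The claim gives $F_j\otimes F_{j_0}\simeq F_{j_0}\oplus\Sigma^{-1}\mathcal O(\tau_j)\otimes F_{j_0}$. Applying this to each $j\ne j_0$ in (6), and using (N4), we obtain
$$Y\simeq\bigoplus_{j_0\in S\subseteq J}\Sigma^{1-|S|}Z^S,\qquad Z^S=\mathcal O(w(S\setminus j_0))\otimes F_{j_0},\qquad Z^S_r\simeq\Sigma^{2w_r(S)-1}E/p^rt .$$
By Lemma 3 and (N4), each $\delta_L(Z^S)$ is surjective.

The homotopy of $Z_r^S$ lies in odd degrees. From $E_*=\mathbb Z_p[u,t]/(ut-p)$ we read off the following.

* If $w_r(S)\le i$, then $\pi_{2i-1}Z^S_r=\mathbb Z/p^{r+1}$, and $\varphi$ is bijective on it.
* If $w_r(S)>i$, then $\pi_{2i-1}Z^S_r=\mathbb Z/p^{r}$, and $\mathrm{can}$ is bijective on it.

Let $s$ be the number of $r<L$ with $w_r(S)\le i$, and consider $(y_r)$ in the kernel of $\delta_L(Z^S)$ in degree $2i-1$. If $s=0$, then $y_0=0$, and so all $y_r=0$. If $s\ge1$, then $y_{s-1}\in\mathbb Z/p^s$ can be chosen freely and determines all the other $y_r$. So the kernel is $\mathbb Z/p^s$. Here $s=\min(L,s_i(S))$ for $i\ge0$, and $s=0$ for $i<0$. This proves the proposition for $L\le b$, and hence completely if $b=\infty$.

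From now on $1\le b<\infty$.

### Step 2. Surjectivity for all $L$

Let $Q=F_{j_0}\otimes F_{j_1}$ if $j_0\ne j_1$, and $Q=F_{j_0}$ otherwise. For disjoint subsets $U,V\subseteq J\setminus\{j_0,j_1\}$ put
$$Y^{U,V}=\mathcal O(w(U))\otimes Q\otimes\bigotimes_{j\in V}F_j .$$
One tensor factor of $Q_r$ is a shift of $E/g_r$. So by (8) and $(*)$,
$$Y^{U,V}_r\text{ is a finite direct sum of shifts of }E/g_r.\tag{9}$$
We show by induction on $|V|$ that $\delta_L(Y^{U,V})$ is surjective. The case $U=\emptyset$, $V=J\setminus\{j_0,j_1\}$ is the chain $Y$.

*Base case with $j_0=j_1$.* The module $\pi_*Y_r^{U,\emptyset}$ is cyclic, generated in degree $2w_r(U\cup j_0)-1$. Lemma 3 applies.

*Base case with $j_0\ne j_1$.* The module $Y_r^{U,\emptyset}$ is a sum of two shifts of $E/g_r$. The even one is generated in degree $2w_r(U\cup\{j_0,j_1\})-2$, which is nondecreasing in $r$. The odd one is generated in degree
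$$2w_r(U\cup j_0)-1\quad(r<b),\qquad 2w_r(U\cup j_1)-1\quad(r\ge b).$$
We must check monotonicity from $r=b-1$ to $r=b$. By (N3), $y=p^bm_{j_1}/e_{j_1}$ is a positive integer, so $\lfloor y/p\rfloor<y$. Since $j_1\notin U$, this gives $w_{b-1}(U)<w_b(U)$. Therefore
$$w_{b-1}(U\cup j_0)=w_{b-1}(U)+1\le w_b(U)=w_b(U\cup j_1).$$
So Lemma 3 applies in both parities.

*Inductive step.* For $j\in J$ outside $U\cup V\cup\{j_0,j_1\}$ there is a fiber sequence of chains
$$Y^{U,V\cup j}\to Y^{U,V}\xrightarrow{f_j}Y^{U\cup j,V}.$$
By (8) and (9), the second map is zero on the homotopy of each term. So we get short exact sequences
$$0\to\pi_{*+1}Y_r^{U\cup j,V}\to\pi_*Y_r^{U,V\cup j}\to\pi_*Y_r^{U,V}\to0 .$$
They remain exact after inverting $t$, and they are compatible with $\mathrm{can}$ and $\varphi$. The snake lemma completes the induction.

### Step 3. The kernel for $L\ge b$

Let $H_L$ be the kernel of $\delta_L(Y)$ in degree $N$. For $r\ge b$, the surjectivity of $\delta_{r+1}(Y)$ gives an exact sequence
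$$0\to H_{r+1}\to H_r\oplus\pi_NY_r\to\pi_NY_r[1/t]\to0.\tag{10}$$
Every $g_{r'}$ divides $p^b$. So by (9) all groups in (10) are finite $\mathbb Z/p^b$-modules.

Since $r\ge b$, the module $Y_r$ is a finite sum of shifts of $E/p^b$. Both $E/p^b$ and $E'/p^b$ have homotopy $\mathbb Z/p^b$ in each even degree and $0$ in each odd degree. Hence $\pi_NY_r$ and $\pi_NY_r[1/t]$ are free $\mathbb Z/p^b$-modules of the same rank.

Thus (10) splits, and cancellation gives $H_{r+1}\cong H_r$. So $H_L\cong H_b$ for all $L\ge b$, and $H_b$ was computed in Step 1. This proves Proposition 2, and with it Theorem B. ∎

## 6. Group algebras and polynomial variables

*Proof of Corollary C.* Write $G=\prod_j\mathbb Z/p^{v_j}$. Then $k[G]\cong R$ with $e_j=p^{v_j}$, and $b=\min_{j\in J}v_j$. Let $J_a=\{j:v_j\ge a\}$, a set with $\rho_a$ elements.

We have $\ell(i,m,S)\ge a$ exactly when $J\subseteq J_a$ and $i\ge w_{a-1}(S)$. Summing over $i$ in Theorem B gives
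$$\sum_N\nu_a(N)z^N=\frac1{1-z^2}\sum_{m\in\mathbb N^{J_a}\setminus p\mathbb N^{J_a}}\ \sum_{j_0\in S\subseteq J}z^{2w_{a-1}(S)-|S|}.$$

Since $\tau_{j_0}(a-1)=1$, removing $j_0$ from $S$ lowers the exponent by one. So the inner sum is $z/(1+z)$ times the sum over all $S\subseteq J$. With $h_j=p^{v_j-a+1}$, the sum over all $S$ equals
$$\prod_{j\in J}\big(z^{2\lfloor m_j/h_j\rfloor}+z^{2\lceil m_j/h_j\rceil-1}\big).$$
For every integer $h\ge1$,
$$1+\sum_{d\ge1}\big(z^{2\lfloor d/h\rfloor}+z^{2\lceil d/h\rceil-1}\big)=\frac h{1-z}.$$
Hence the products, summed over $m\in\mathbb N^{J_a}$, give $|p^{a-1}G|/(1-z)^{\rho_a}$. Summing over $m\in p\mathbb N^{J_a}$ replaces each $h_j$ by $h_j/p$, and gives $|p^aG|/(1-z)^{\rho_a}$. Subtracting, and multiplying by $z/((1+z)(1-z^2))$, yields the formula. ∎

Finally, allow some $e_j=\infty$, meaning that $x_j$ is a polynomial variable. For such $j$ put $b_j=\infty$. For $d\ge1$ put $\lfloor d/\infty\rfloor=0$ and $\lceil d/\infty\rceil=1$. Let $I$ be the nilpotent ideal generated by the $x_j$ with $e_j<\infty$.

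**Theorem D.** The group $K_N(R,I)$ is given by the first formula of Theorem B, with the sum restricted to those $m\in\mathcal P$ such that $m_j>0$ for some $j$ with $e_j<\infty$.

*Proof.* The cyclotomic spectrum $\mathrm{THH}(R,I)$ is the direct sum of its parts on the rays of these $m$. Since $B_\infty[d]=B_e[d]$ for $e>d$, Lemma 1 holds for $e=\infty$. Facts (N1)–(N4) hold for these $m$, and $e_{j_1}<\infty$ whenever $b<\infty$. So §§4–5 compute each $\mathrm{TC}(m)$ without change.

The functor $\mathrm{TC}/p$ commutes with colimits of connective cyclotomic spectra [CMM, §2]. Hence $K(R,I)\simeq\mathrm{TC}(R,I)$ is the $p$-completion of $\bigoplus_m\mathrm{TC}(m)$.

In degree $N$ we have $i\le(N+n)/2$. Also $w_r(S)\ge\lfloor p^r/e\rfloor$, where $e$ is the largest finite exponent. So $\ell(i,m,S)$ is bounded independently of $m$. Each homotopy group of the sum therefore has bounded $p$-power exponent, and the sum is already $p$-complete. ∎

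## References

* [AGHL] V. Angeltveit, T. Gerhardt, M. Hill, A. Lindenstrauss, *On the algebraic K-theory of truncated polynomial algebras in several variables*, J. K-Theory 13 (2014); arXiv:1206.0247.
* [BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).
* [Bo] T. Bouis, *On the motivic cohomology of some singular rings*, arXiv:2608.05220.
* [CMM] D. Clausen, A. Mathew, M. Morrow, *K-theory and topological cyclic homology of henselian pairs*, J. Amer. Math. Soc. 34 (2021).
* [DGM] B. Dundas, T. Goodwillie, R. McCarthy, *The Local Structure of Algebraic K-Theory*, Springer, 2013.
* [DR] M. Darrell, N. Riggenbach, *TR of quasiregular semiperfect rings is even*, arXiv:2308.13008.
* [HM1] L. Hesselholt, I. Madsen, *On the K-theory of finite algebras over Witt vectors of perfect fields*, Topology 36 (1997).
* [HM2] L. Hesselholt, I. Madsen, *Cyclic polytopes and K-theory of truncated polynomial algebras*, Invent. Math. 130 (1997).
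* [Ma] A. Mathew, *Some recent advances in topological Hochschild homology*, Bull. London Math. Soc. 54 (2022).
* [Mo] I. Moselle, *The algebraic K-theory of $k[\mathrm{SL}_2(\mathbb F_q)]$*, arXiv:2606.21421.
* [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
* [Ri] N. Riggenbach, *K-theory of truncated polynomials*, arXiv:2211.11110.
* [Sp] M. Speirs, *On the K-theory of truncated polynomial algebras, revisited*, Adv. Math. 366 (2020).
* [Su1] Y. Sulyma, *Floor, ceiling, slopes, and K-theory*, Ann. K-Theory 8 (2023); arXiv:2110.04978.
* [Su2] Y. Sulyma, *RO(G)-graded norms for de Rham–Witt forms*, arXiv:2611.12043.
* [vdKS] W. van der Kallen, J. Stienstra, *The relative $K_2$ of truncated polynomial rings*, J. Pure Appl. Algebra 34 (1984).
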